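# Gelfand–Fuchs cohomology of non-affine varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth complex variety and $T(X)=R\Gamma(X,T_X)$. For affine $X$, Hennion and Kapranov identified the Lie algebra cohomology of $T(X)$ with the cohomology of a space of sections. We prove this formula whenever every irreducible closed subvariety of positive dimension carries a non-constant regular function. No larger class stable under quasi-finite morphisms satisfies the formula. For arbitrary $X$, we reduce the computation to a formal neighborhood of the subvarieties that carry no such function.

## Introduction

**A. Description of the results.** Let $X$ be a smooth connected complex variety of dimension $n\ge1$, and let $T(X)=R\Gamma(X,T_X)$ be its dg-Lie algebra of vector fields. Hennion and Kapranov [HK, Th. 6.4.1, 6.4.2] constructed a morphism of algebras
$$\tau_X:\ H^\bullet_{\rm top}\big(\mathrm{Sect}(\underline Y_X/X_{\rm an}),\mathbb C\big)\longrightarrow H^\bullet_{\rm Lie}(T(X)),$$
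where $\underline Y_X$ is the Gelfand–Fuchs fibration. They proved that it is an isomorphism for affine $X$, and that it is not one for $\mathbb P^1$ or an elliptic curve.

Call an irreducible variety of positive dimension *anti-affine* if its regular functions are constant. Anti-affine subvarieties will always be closed. We show that they are the only source of failure.

1. *If $X$ has no anti-affine subvariety, then $\tau_X$ is an isomorphism* (Theorem 4.2.2).
2. *Conversely, if the formula holds for every smooth variety quasi-finite over $X$, then $X$ has no anti-affine subvariety* (Theorem 4.3.1).
3. *For arbitrary $X$, let $Z$ be a closed subset containing all anti-affine subvarieties. Then*
$$T(X)\longrightarrow T(\widehat X_Z)\times^h_{\mathfrak s(Z)}\mathfrak s(X)$$
*is an isomorphism on Lie algebra cohomology* (Theorem 4.2.1). Here $\widehat X_Z$ is the formal completion, and $\mathfrak s(Z)$ is a Lie model for the space of sections of $\underline Y_X$ over $Z_{\rm an}$.

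The class in (1) contains all quasi-affine varieties and, more generally, all varieties mapping to an affine variety with quasi-affine fibers. Global vector fields on such a variety need not span the tangent spaces. An example is the blow-up of $\mathbb A^2$ at the origin, with one point of the exceptional curve removed.

**B. Relation to earlier work.** The $C^\infty$ prototype is the theorem of Haefliger [Hae1] and Bott–Segal [BS]. The affine case, conjectured by Feigin, is the main theorem of [HK], and our argument reproves it.

Beyond the affine case, attention has centered on higher Virasoro algebras. Kapranov [Ka], reporting on work with Hennion and Khoroshkin, conjectured the value of $H^2_{\rm Lie}$ for the punctured formal disk. Gui and Williams [GW1, GW2] proved this conjecture. The present results concern algebraic varieties and all cohomological degrees.

From [HK] we take the algebraic form of the Gelfand–Fuchs diagonal filtration, the use of pro-objects for supports, and the description of $\underline Y_X$ by formal geometry. Jouanolou torsors serve as models for derived sections in [FHK, GW2].

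**C. Method of proof: acyclic Lie algebras.** We replace the Lie algebra $W$ of formal vector fields by a dg-Lie algebra $K$ with trivial Lie algebra homology. It is the fiber of an analog of Quillen's plus construction, cf. [Li]. The problem becomes that of showing that sections of $K$ again have trivial homology. This property is stable under extensions, so it can be proved one stratum at a time. Each stratum then needs functions only on its own closure, and they need not extend to $X$.

On a stratum, higher coherent cohomology obstructs the usual proof that the diagonal filtration converges. We compare with a subalgebra that has no such cohomology, and control the quotient by a vanishing theorem for $H_\bullet(W,W^{\otimes m})$.

**D. The converse for a single variety.** One might expect $\tau_X$ to be an isomorphism only when $X$ has no anti-affine subvariety. Theorem 4.4.1 disproves this in dimension $3$, so the quantifier in (2) cannot be dropped. We do not obtain a necessary and sufficient condition for a single variety. In particular, we leave open whether $\tau_X$ can be an isomorphism when $X$ contains a complete curve.

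**E. The structure of the paper.** Chapter 1 constructs $K$. Chapter 2 introduces sections with supports and the comparison map. Chapter 3 proves acyclicity over a stratum. Chapter 4 contains the main results and examples.

## 0. Notations and conventions

**A. Basic notations.** Varieties are reduced separated schemes of finite type over $\mathbb C$. We write $\mathrm{cd}$ for coherent cohomological dimension, which is subadditive under products.

Complexes other than cochain algebras are graded homologically. Thus $p$-forms have degree $-p$, and $[1]$ raises degrees. For $c\in\mathbb R$, a complex is *$c$-connective* if $H_i=0$ for $i<c$. *Connective* means $0$-connective.

Put $W=\mathrm{Der}\,\mathbb C[[z_1,\dots,z_n]]$. Let $Y_n$ be the restriction of the universal principal $GL_n(\mathbb C)$-bundle to the $2n$-skeleton of $BGL_n(\mathbb C)$. By Gelfand and Fuchs [Fu, §2.2], the continuous cohomology of $W$ is $H^\bullet(Y_n)$. The space $Y_n$ is $2n$-connected, and $H^{2n+1}(Y_n)\ne0$. The fibration $\underline Y_X\to X_{\rm an}$ has fiber $Y_n$ and is associated to $T_X$.

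**B. Ind-pro-objects.** For an abelian category $\mathcal A$, put $\mathrm{IP}(\mathcal A)=\mathrm{Ind}\,\mathrm{Pro}(\mathcal A)$, with countable index sets. This category is abelian. Limits of towers are exact in $\mathrm{Pro}$, and colimits of sequences are exact in $\mathrm{Ind}$. Exact functors and bifunctors extend to exact ones. Hence the vanishing of a homology object of a finite complex of such functors can be checked on objects of $\mathcal A$.

We work in $\mathcal V=\mathrm{IP}(\mathrm{Vect})$. Its tensor product is exact. Infinite direct sums are formal, and ordinary vector spaces are constant objects.

**C. Lie algebra homology.** For a dg-Lie algebra $\mathfrak a$ in $\mathcal V$ and a module $M$, we have the chain complex
$$\mathrm{CE}(\mathfrak a,M)=\bigoplus_{q\ge0}\mathrm{Sym}^q(\mathfrak a[1])\otimes M.$$
For $M=\mathbb C$ we write $\mathrm{CE}(\mathfrak a)$, and $\overline{\mathrm{CE}}(\mathfrak a)$ for the part with $q\ge1$. We call $\mathfrak a$ *acyclic* if $\overline{\mathrm{CE}}(\mathfrak a)$ is exact. A *homology equivalence* is a morphism inducing a quasi-isomorphism on $\mathrm{CE}$. Quasi-isomorphisms are homology equivalences.

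Cochains are obtained by sending an ind-pro-object $(V_{ij})$ to $\varprojlim_i\varinjlim_jV_{ij}^*$. This gives the usual cochains of an ordinary dg-Lie algebra, and the continuous cochains of a pro-object. The only higher derived functor of this duality is a $\varprojlim^1$, which vanishes on sums of pro-objects. So a homology equivalence between algebras with such terms induces an isomorphism on $H^\bullet_{\rm Lie}$.

A subalgebra $\mathfrak b\subset\mathfrak a$ gives the increasing, exhaustive Hochschild–Serre filtration of $\mathrm{CE}(\mathfrak a,M)$, with quotients
$$\mathrm{CE}\big(\mathfrak b,\ \mathrm{Sym}^k((\mathfrak a/\mathfrak b)[1])\otimes M\big),\qquad k\ge0.\tag{0.1}$$
If $\mathfrak b$ is an ideal, it acts trivially on $\mathfrak a/\mathfrak b$. This gives:

**Lemma 0.2.** *If $\mathfrak b\subset\mathfrak a$ is an acyclic ideal, then $\mathfrak a\to\mathfrak a/\mathfrak b$ is a homology equivalence. In particular, extensions of acyclic Lie algebras are acyclic.* ∎

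## 1. An acyclic cover of the Lie algebra of formal vector fields

### 1.1. Coefficients in tensor powers

Let $G$ be the proalgebraic group of automorphisms of $\mathbb C[[z_1,\dots,z_n]]$ preserving the maximal ideal. A *compact module* is a countable limit of finite-dimensional representations of $G$, with a compatible continuous action of $W$. A *Harish-Chandra module* will mean an ind-object of compact modules. These form an abelian tensor category with an exact faithful tensor functor to $\mathcal V$. In particular, tensor powers of $W$ are completed.

**Proposition 1.1.1.** *For $m\ge1$, the complex $\mathrm{CE}(W,W[1]^{\otimes m})$ is $(2n+1)$-connective.*

For $m=1$ this is contained in [GFF]. Symmetric powers are treated in [Kh].

*Proof.* We must show that the continuous cohomology $H^j(W,(W^*)^{\otimes m})$ vanishes for $j+m\le2n$. Let $V\subset W$ be the constant vector fields and $\mathfrak p=V\rtimes\mathfrak{gl}_n$. The Hochschild–Serre spectral sequence has
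$$E_1^{p,r}=H^r(\mathfrak p,\,W^*\otimes N_p),\qquad N_p=\Lambda^p(W/\mathfrak p)^*\otimes(W^*)^{\otimes(m-1)}.$$
The $\mathfrak p$-module $W^*=\mathrm{Sym}(V)\otimes V^*$ is induced from the $\mathfrak{gl}_n$-module $V^*$. Hence $W^*\otimes N_p$ is induced from $V^*\otimes N_p$. Its $V$-cohomology is concentrated in degree $n$, and
$$E_1^{p,r}=H^{r-n}(\mathfrak{gl}_n)\otimes\big(\Lambda^nV^*\otimes V^*\otimes N_p\big)^{GL_n}.$$
Put $s=p+m-1$. A nonzero invariant gives a nonzero equivariant map
$$\Lambda^nV\otimes V^{\otimes(s+1)}\longrightarrow\mathrm{Sym}^{a_1}V\otimes\dots\otimes\mathrm{Sym}^{a_s}V$$
for some $a_i$. By Pieri's rule, Young diagrams in the source have $n$ rows, and those in the target have at most $s$. So $E_1^{p,r}\neq0$ forces $s\ge n$ and $r\ge n$. Then $p+r+m\ge2n+1$. ∎

### 1.2. The plus construction

Put $\overline C=\overline{\mathrm{CE}}(W)$. Let $L$ be its cobar construction, the free Lie algebra on $\overline C[-1]$ with the usual differential. The counit $L\to W$ is a surjective quasi-isomorphism. Indeed, after filtering by the number of factors $W$, this is the exactness of the Koszul complex for the commutative and Lie operads.

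Let $W^+$ be the completion of $L$ with respect to bracket length. Each bracket length is compact in each degree, so $W^+$ is a complex of compact modules in degrees $\ge0$.

**Lemma 1.2.1.** *The complex $W^+$ is $2n$-connective, and each $H_j(W^+)$ is a finite-dimensional trivial module. The morphism $L\to W^+$ is a homology equivalence.*

*Proof.* The $r$-th quotient of the filtration by bracket length is the $r$-th Lie power of $\overline C[-1]$. It is $2nr$-connective and has finite-dimensional homology. This gives connectivity and finiteness. Finite-dimensional Harish-Chandra modules are trivial, because $W$ is simple and $G$ is connected.

In each degree, $\overline{\mathrm{CE}}(W^+)$ is complete for total bracket length. The associated graded complex computes the reduced homology of a free Lie algebra, which lies in length $1$. So the projection $\overline{\mathrm{CE}}(W^+)\to\overline C$ is a quasi-isomorphism.

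The unit $\overline C\to\overline{\mathrm{CE}}(L)$ is a section of the quasi-isomorphism induced by $L\to W$, so it is a quasi-isomorphism too. Finally, the composite $\overline C\to\overline{\mathrm{CE}}(L)\to\overline{\mathrm{CE}}(W^+)\to\overline C$ is the identity. ∎

Regard $\mathbb C[t,dt]$ as a formal sum of lines, and put
$$W'=\{(x,\gamma)\in L\times W^+[t,dt]\ :\ \gamma(1)=x\}.$$
The map $W'\to L\to W$ is a quasi-isomorphism. Evaluation at $0$ is a homology equivalence $W'\to W^+$. Together they give a surjection $W'\to W\times W^+$. Define
$$K=\ker(W'\to W^+),\qquad K_1=\ker(K\to W).$$
Then $K/K_1=W$, and $K_1\simeq W^+[-1]$ is $(2n-1)$-connective. In particular $K$ is connective. Put
$$C_0=\overline{\mathrm{CE}}(K),\qquad C_m=\mathrm{CE}(K,K[1]^{\otimes m})\quad(m\ge1).$$

**Proposition 1.2.2.** *The complex $C_0$ is exact. For $m\ge1$, the complex $C_m$ is $\max(2n,m)$-connective.*

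*Proof.* The kernel of $\mathrm{CE}(W')\to\mathrm{CE}(W^+)$ is exact. By (0.1), it has a filtration with quotients $C_0\otimes\mathrm{Sym}^k(W^+[1])$. Suppose that $H_j(C_0)$ is the lowest nonzero homology of $C_0$. The quotients with $k\ge1$ are then $(j+3)$-connective, so $H_j(C_0)$ survives. This is a contradiction.

Let $M=W[1]^{\otimes m}$. The same argument, applied to $\mathrm{CE}(W',M)\simeq\mathrm{CE}(W,M)$, shows that the lowest homology of $\mathrm{CE}(K,M)$ survives in $\mathrm{CE}(W,M)$. So $\mathrm{CE}(K,M)$ is $(2n+1)$-connective by Proposition 1.1.1.

The kernel of $K[1]^{\otimes m}\to M$ is $(2n-1+m)$-connective. Hence $C_m$ is $2n$-connective. It is $m$-connective because $K$ is connective. ∎

## 2. De Rham complexes with supports

### 2.1. Supports in an affine variety

Let $P$ be an affine variety and $U\subset P$ a smooth locally closed subvariety, not necessarily affine. Let $I\subset\mathcal O_{\overline U}$ be the ideal of $\overline U\setminus U$. For a coherent sheaf $M$ on $U$, choose a coherent extension $\overline M$ and define the pro-object
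$$\Gamma_P(U,M)=\text{“}\varprojlim_r\text{”}\ \Gamma(\overline U,I^r\overline M).$$
These are the sections of Deligne's extension by zero [De]. By the Artin–Rees lemma, the result is independent of $\overline M$ and, since $\overline U$ is affine, *exact* in $M$. Differential operators act on it, because they have poles of bounded order along the boundary and lower orders of vanishing by a bounded amount.

The following properties follow from the definition.

- External products of sheaves go to tensor products.
- If $\phi:P'\to P$ is a morphism and $U'$ is smooth and closed in $\phi^{-1}(U)$, there is a pullback $\Gamma_P(U,M)\to\Gamma_{P'}(U',\phi^*M)$.
- If $Q\subset U$ is closed with ideal $J$, then $\Gamma_P(U\setminus Q,M)=\varprojlim_r\Gamma_P(U,J^rM)$ in pro-objects. This is a subobject of $\Gamma_P(U,M)$.

A *coefficient system* on $U$ is a complex $\mathcal E$ of ind-objects of pro-vector bundles with flat connection. The connection is only required to be a morphism of pro-objects. The homology of $\mathcal E$ is taken in $\mathrm{IP}(\mathrm{Coh}\,U)$. We write
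$$\Omega_P(U,\mathcal E)=\Gamma_P(U,\Omega_U^\bullet\otimes\mathcal E)$$
for the de Rham complex, and we omit pullbacks of $\mathcal E$ from the notation.

**Lemma 2.1.1.** *For a smooth closed $Q\subset U$, restriction is a quasi-isomorphism*
$$\Omega_P(U,\mathcal E)/\Omega_P(U\setminus Q,\mathcal E)\longrightarrow\Omega_P(Q,\mathcal E).$$

*Proof.* We may assume that $\mathcal E$ is a single pro-bundle. Let $\mathcal J\subset\Omega^\bullet_U$ be the dg-ideal generated by the ideal of $Q$. The source is the limit of the tower $\Gamma_P(U,(\Omega_U^\bullet/\mathcal J^r)\otimes\mathcal E)$, and the target is its first term.

For $r\ge1$, filter the $\Omega^\bullet_Q$-module $(\mathcal J^r/\mathcal J^{r+1})\otimes\mathcal E$ by the degree of forms on $Q$. The quotients are
$$\Omega_Q^p\otimes\mathcal E\otimes\bigoplus_{a+b=r}\mathrm{Sym}^aN^*\otimes\Lambda^bN^*,$$
where $N^*$ is the conormal bundle. Their differential is the $\mathcal O_Q$-linear de Rham differential along the fibers of $N$, which is exact. Now apply the exact functor $\Gamma_P(Q,-)$. ∎

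**Lemma 2.1.2.** *Let $\pi:P\to R$ be a torsor under a vector bundle, with $P$ affine. Let $U\subset R$ be smooth and locally closed, with a coefficient system $\mathcal E$.*

*(a) If $\mathcal E$ is $c$-connective, then $\Omega_P(\pi^{-1}U,\mathcal E)$ is $(c-\dim U-\mathrm{cd}\,R)$-connective.*

*(b) If $R$ is affine, then $\Omega_R(U,\mathcal E)\to\Omega_P(\pi^{-1}U,\mathcal E)$ is a quasi-isomorphism.*

*Proof.* Filter by the degree $p$ of forms on $U$. The quotients are the values on $\Omega_U^p\otimes\mathcal E[-p]$ of the finite complex of exact functors
$$M\mapsto\Gamma_P(\pi^{-1}U,\Omega^\bullet_{P/R}\otimes\pi^*M).$$
The complex $\pi_*\Omega^\bullet_{P/R}$ is a bounded resolution of $\mathcal O_R$ by flat modules without higher cohomology. So these functors compute the pro-object $\big(R\Gamma(\overline U,I^r\overline M)\big)_r$. Both assertions follow. ∎

### 2.2. Sections of Harish-Chandra modules

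Gelfand–Kazhdan formal geometry associates to a complex $E$ of Harish-Chandra modules a coefficient system $\mathcal E$ on $X$; see [HK, §§1.5, 6.3]. This is an exact tensor functor. The module $W$ gives the bundle $\mathcal W$ of infinite jets of vector fields.

**Lemma 2.2.1.** *Let $S\subset X$ be smooth and locally closed. Then $\Omega^\bullet_S\otimes\mathcal W$ is the limit of its quotients by a decreasing filtration whose graded pieces are $\mathcal O_S$-linear complexes of vector bundles, exact in positive form degrees. If $S$ is open, the first piece is $T_S$ and the others are exact.*

*Proof.* Use the Spencer filtration: its $r$-th term consists of $p$-forms with values in jets vanishing to order at least $r-p$. The $r$-th quotient has terms
$$\Omega^p_S\otimes\mathrm{Sym}^{r-p}(\Omega^1_X|_S)\otimes T_X|_S.$$
Up to sign, its differential is the polynomial de Rham differential in the directions $T_S\subset T_X|_S$. The polynomial Poincaré lemma applies. ∎

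By the Jouanolou–Thomason lemma [We, Prop. 4.4], there is a torsor $\widetilde X\to X$ under a vector bundle with $\widetilde X$ affine. Fix one, and denote preimages by a tilde. For $S\subset X$ smooth and locally closed, and $Z\subset X$ closed, put
$$\Gamma_!(S,E)=\Omega_{\widetilde X}(\widetilde S,\mathcal E),\qquad\Gamma(Z,E)=\Gamma_!(X,E)/\Gamma_!(X\setminus Z,E).$$
These functors are exact and take dg-Lie algebras to dg-Lie algebras.

Let $T(\widehat X_Z)$ be the pro-object $\big(R\Gamma(X,T_X/I_Z^rT_X)\big)_r$. It is a dg-Lie algebra in $\mathcal V$ by the Thom–Sullivan construction on a finite affine cover. Taking jets gives an equivalence
$$T(\widehat X_Z)\simeq\Gamma(Z,W),\qquad\text{in particular}\qquad T(X)\simeq\Gamma(X,W).$$
For affine $X$ this follows from Lemmas 2.1.2(b) and 2.2.1. The general case follows by Čech descent.

### 2.3. The comparison map

Put $\mathfrak s(Z)=\Gamma(Z,W^+)$.

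**Proposition 2.3.1.** *The dg-Lie algebra $\mathfrak s(Z)$ is a Lie model over $\mathbb C$ for $\mathrm{Sect}(\underline Y_X/Z_{\rm an})$, compatibly with restriction from $X$ to $Z$. In particular, the two have the same cohomology algebra.*

*Proof.* Let $\mathcal A=\Omega^\bullet(\widetilde X)$. Let $\mathcal B$ be the algebra of forms on $\widetilde X$ with values in the flat bundle of continuous cochains of $W$. It is augmented over $\mathcal A$, and its fiberwise cohomology is a trivial flat bundle of finite rank. So Grothendieck's comparison theorem lets us pass to the analytic topology. There the corresponding sheaf of algebras is the derived direct image of $\mathbb C$ from $\underline Y_X$, by [HK, Th. 1.5.10 and proof of Prop. 6.3.5]. Thus $\mathcal A\to\mathcal B$ is a model of $\underline Y_X\to X_{\rm an}$.

Choose a minimal relative Sullivan model $\mathcal A\otimes\mathrm{Sym}(N)\to\mathcal B$ sending $N$ to the augmentation ideal. Then $N$ has finite type and lies in degrees $>2n$. Dualizing the differential over $\mathcal A$ makes $\mathcal A\otimes N^*[-1]$ an $L_\infty$-algebra. Haefliger's theorem [Hae2] says that, for a nilpotent fibration with fiber of finite type over a finite complex, this $L_\infty$-algebra models the corresponding component of the space of sections. Here the fibration is nilpotent because $GL_n(\mathbb C)$ is connected. There is only one component because $Y_n$ is $2n$-connected.

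As an $\mathcal A$-module, $\mathcal B$ is built from finitely many free modules by extensions and fiberwise quasi-isomorphisms. Therefore the Sullivan model remains a quasi-isomorphism modulo $\mathcal A^{>0}$. Dualize it over $\mathcal A$ and apply the completed cobar construction. We get
$$\mathfrak s(X)\longrightarrow\mathrm{Cobar}_{\mathcal A}\big(\mathcal A\otimes\mathrm{Sym}(N)^*\big).$$
Filtering by form degree and bracket length shows that this is a quasi-isomorphism. On the right, completion has no effect for degree reasons. So the target is the usual dg-Lie replacement of $\mathcal A\otimes N^*[-1]$.

For general $Z$, repeat the last step after extending scalars to $\Gamma(Z,\mathbb C)$. The limit of this pro-algebra is a model of $Z_{\rm an}$ by Hartshorne's comparison theorem [Har2, Th. IV.1.1]. In particular its cohomology towers have finite-dimensional $\varprojlim$ and $\varprojlim^1$. A tower of countable-dimensional spaces that is not Mittag-Leffler has $\varprojlim^1$ of uncountable dimension. So these towers are essentially constant, and the pro-algebra is quasi-isomorphic to its limit. ∎

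We define $\tau_X$ as the map induced on cohomology by
$$T(X)\simeq\Gamma(X,W)\xleftarrow{\ \sim\ }\Gamma(X,W')\longrightarrow\mathfrak s(X).\tag{2.3.2}$$
Remark 3.3.2 compares this with the definition in [HK].

## 3. Acyclicity over a stratum

Call an irreducible locally closed $S\subset X$ *admissible* if it is smooth, affine, and equal to $\{f\ne0\}\subset\overline S$ for some $f\in\mathcal O(\overline S)$. This chapter proves:

**Theorem 3.0.1.** *If $S$ is admissible, then $\Gamma_!(S,K)$ is acyclic.*

### 3.1. The diagonal filtration

**A. Two kinds of supports.** We have $\mathcal O(\overline S)_f=\mathcal O(S)$. Choose a finitely generated subalgebra $A\subset\mathcal O(\overline S)$ containing $f$, with $A_f=\mathcal O(S)$. Put $B=\mathrm{Spec}\,A$. Then $S$ is open in $B$, and its preimage under $\overline S\to B$ is $S$.

Let $P_0=B$ and $U_0=S$. Let $P_1\subset\widetilde X$ be the preimage of $\overline S$, and $U_1=\widetilde S$. For $\epsilon\in\{0,1\}$, put
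$$\Gamma_\epsilon(E)=\Omega_{P_\epsilon}(U_\epsilon,\mathcal E).$$
Thus $\Gamma_1=\Gamma_!(S,-)$. Pullback gives a multiplicative transformation $\iota:\Gamma_0\to\Gamma_1$.

If $\dim S=n$, then $\overline S$ is not complete. By Lichtenbaum's theorem [Kl], an irreducible non-complete variety of dimension $n$ has no coherent cohomology in degree $n$. So, whatever the dimension of $S$,
$$\mathrm{cd}\,\overline S\le n-1.\tag{3.1.1}$$

**B. The filtration.** Let $I$ be a finite set, $\epsilon:I\to\{0,1\}$ a function, and $E_i$ complexes of Harish-Chandra modules. Put $P=\prod P_{\epsilon(i)}$ and $U=\prod U_{\epsilon(i)}$. Then
$$\bigotimes_{i\in I}\Gamma_{\epsilon(i)}(E_i)=\Omega_P(U,\boxtimes\,\mathcal E_i).$$
Let $U^{\ge d}\subset U$ be the open set of points whose image in $S^I$ has at least $d$ distinct coordinates. Define
$$F^d\bigotimes_{i\in I}\Gamma_{\epsilon(i)}(E_i)=\Omega_P(U^{\ge d},\boxtimes\,\mathcal E_i).$$
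This subcomplex is zero for $d>|I|$.

The following *elementary operations* preserve $F$: permutations of factors, morphisms of coefficients, the map $\iota$, and the products $\Gamma_\epsilon(E)\otimes\Gamma_\epsilon(E')\to\Gamma_\epsilon(E\otimes E')$. Indeed, the maps of varieties involved do not change the underlying finite subset of $S$.

For $b\subset I$, put $\epsilon(b)=\max_{i\in b}\epsilon(i)$ and $E_b=\bigotimes_{i\in b}E_i$. For a partition $\lambda$ of $I$, multiply the factors within each block, applying $\iota$ where needed. This gives
$$\mu_\lambda:\ \bigotimes_{i\in I}\Gamma_{\epsilon(i)}(E_i)\longrightarrow\bigotimes_{b\in\lambda}\Gamma_{\epsilon(b)}(E_b).$$

**Lemma 3.1.2.** *For $d\geq 1$, the maps $\mu_\lambda$ induce a quasi-isomorphism*
$$\mathrm{gr}_F^d\bigotimes_{i\in I}\Gamma_{\epsilon(i)}(E_i)\longrightarrow\bigoplus_{\lambda}F^d\bigotimes_{b\in\lambda}\Gamma_{\epsilon(b)}(E_b),$$
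*where $\lambda$ runs over the partitions into $d$ blocks.*

*Proof.* The set $U^{\ge d}\setminus U^{\ge d+1}$ is a disjoint union of smooth closed subvarieties $Q_\lambda$ of $U^{\geq d}$. On $Q_\lambda$, two coordinates agree in $S$ exactly when they lie in one block. By Lemma 2.1.1, the source is quasi-isomorphic to $\bigoplus_\lambda\Omega_P(Q_\lambda,\boxtimes\,\mathcal E_i)$.

The variety $Q_\lambda$ is open in a closed subvariety $\prod_bP_b\subset P$. If $\epsilon(b)=0$, then $P_b$ is the diagonal copy of $B$. If $\epsilon(b)=1$, then $P_b$ is a fiber power of $P_1$ over $\overline S$, and the coordinates in $B$ are determined by $\overline S\to B$.

So $\prod P_b\to\prod P_{\epsilon(b)}$ is a torsor under a vector bundle, with affine base and with the diagonal as a section. The subset $Q_\lambda$ is the preimage of the locus of $d$ distinct points of $S$. By Lemma 2.1.2(b), restriction to the section is a quasi-isomorphism. This restriction is $\mu_\lambda$. ∎

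### 3.2. Two estimates

Put $\mathfrak g=\Gamma_0(K)$, $\mathfrak a=\Gamma_1(K)$ and $e=\dim\widetilde X$. Fix $k\ge0$ and $\epsilon_1,\dots,\epsilon_k\in\{0,1\}$, and put
$$M=\Gamma_{\epsilon_1}(K)\otimes\dots\otimes\Gamma_{\epsilon_k}(K).$$
The first estimate is crude, but it is independent of the number of factors $\mathfrak g$.

**Lemma 3.2.1.** *For all $q$ and $d$, the complex $F^d(\mathfrak g^{\otimes q}\otimes M)$ is $(-ke)$-connective.*

*Proof.* By exactness, we may replace $K$ in each of the first $q$ factors by $K_1$ or by $W$. Suppose that $W$ occurs $a$ times. Filter by the form degree in all the other factors. This filtration is finite, and its quotients have the form
$$\Gamma_P\big(U^{\ge d},\ (\Omega_S^\bullet\otimes\mathcal W)^{\boxtimes a}\boxtimes\mathcal M\big)$$
with $\mathcal M$ an $\mathcal O$-linear complex. Since $K_1$ is $(2n-1)$-connective and $\dim S\le2n-1$, the complex $\mathcal M$ is $(-ke)$-connective.

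It remains to show that the displayed complex is connective when $\mathcal M$ is a single coherent sheaf in degree $0$. Filter the first $a$ factors as in Lemma 2.2.1. The graded pieces are $\mathcal O$-linear complexes with homology only in degree $0$. The exact functor $\Gamma_P(U^{\ge d},-)$ preserves this property, and so do limits of towers. ∎

Now put $\mathcal N=\mathrm{CE}(\mathfrak g,M[k])$. Its differential is built from elementary operations, so it inherits the filtration $F$.

**Proposition 3.2.2.** *For $d\ge1$, the complex $F^d\mathcal N$ is $\frac d{2n}$-connective, whatever the value of $k$.*

*Proof.* Apply Lemma 3.1.2 to every $\mathfrak g^{\otimes q}\otimes M$ and take coinvariants. We obtain
$$\mathrm{gr}^d_F\mathcal N\longrightarrow\Big(\bigoplus_{\sigma}F^d\bigotimes_{r=1}^d\Gamma_{\epsilon'_r}(C_{m_r})\Big)_{S_d}.\tag{3.2.3}$$
Here $\sigma:\{1,\dots,k\}\to\{1,\dots,d\}$ assigns the factors of $M$ to blocks, and $m_r=|\sigma^{-1}(r)|$. The index $\epsilon'_r$ is the maximum of the $\epsilon_i$ with $\sigma(i)=r$, or $0$ if there are none. The factors $\mathfrak g[1]$ in the $r$-th block supply the symmetric algebra in $C_{m_r}$. If $m_r=0$, there is at least one such factor, which gives the reduced complex $C_0$.

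Bracketing two factors and then choosing a partition is the same as choosing a partition with both factors in one block and bracketing their coefficients. So (3.2.3) commutes with the Chevalley–Eilenberg differentials. It is a quasi-isomorphism on the quotients of the increasing filtration by $q$, hence a quasi-isomorphism.

By Proposition 1.2.2, a summand with some $m_r=0$ is exact. In the remaining summands, $d\le k$. By Proposition 1.2.2, Lemma 2.1.2(a) and (3.1.1), their connectivity is at least
$$\sum_{r=1}^d\big(\max(2n,m_r)-n-(n-1)\big)\ \ge\ \sum_{r=1}^d\frac{m_r}{2n}\ =\ \frac k{2n}\ \ge\ \frac d{2n}.$$
Thus $F^d\mathcal N/F^D\mathcal N$ is $\frac d{2n}$-connective for every $D\ge d$.

Only terms with $q+k\ge D$ occur in $F^D\mathcal N$. By Lemma 3.2.1, this complex is $(D-ke)$-connective. Taking $D$ large proves the proposition. ∎

### 3.3. Proof of Theorem 3.0.1

Let $\eta$ be an odd variable of degree $1$ with $d\eta=1$, and put $\mathfrak a'=\mathfrak a\times\mathfrak g[\eta]$. Embed $\mathfrak g$ in $\mathfrak a'$ by $x\mapsto(\iota x,x)$. As a graded object,
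$$\mathfrak a'=\mathfrak g\oplus\mathfrak a\oplus\eta\,\mathfrak g.\tag{3.3.1}$$
All components of the bracket and differential are built from elementary operations and the internal differentials. So $F$ is defined on $\mathrm{CE}(\mathfrak a')$.

Filter $\mathrm{CE}(\mathfrak a')$ by the number $k$ of factors from $\mathfrak a\oplus\eta\mathfrak g$. This is the filtration (0.1). Filter its $k$-th quotient further by the number $j\le k$ of factors from $\eta\mathfrak g$. The resulting quotients are direct summands of complexes $\mathcal N[j]$, cut out by symmetrizers.

Both filtrations come from the decomposition (3.3.1). They therefore restrict to $F^d\mathrm{CE}(\mathfrak a')$, with quotients that are direct summands of $F^d\mathcal N[j]$. By Proposition 3.2.2, the complex $F^d\mathrm{CE}(\mathfrak a')$ is $\frac d{2n}$-connective. Since $\mathfrak a$ is a retract of $\mathfrak a'$ by elementary operations, the same holds for $F^d\mathrm{CE}(\mathfrak a)$.

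On the other hand, the argument giving (3.2.3) also gives
$$\mathrm{gr}_F^d\,\mathrm{CE}(\mathfrak a)\simeq\big(F^d\,\Gamma_1(C_0)^{\otimes d}\big)_{S_d}\simeq0\qquad(d\ge1).$$
Hence $\overline{\mathrm{CE}}(\mathfrak a)=F^1\mathrm{CE}(\mathfrak a)$ is quasi-isomorphic to $F^d\mathrm{CE}(\mathfrak a)$ for every $d$. It is therefore exact. ∎

**Remark 3.3.2.** When all $\epsilon(i)=1$, Lemma 3.1.2 does not involve $B$, so it holds for $S=X$ with $X$ arbitrary. It shows that (2.3.2) is a quasi-isomorphism on $\mathrm{CE}/F^d$ for every $d$. By Lemma 2.1.2(a), the complex $F^d\mathrm{CE}(\mathfrak s(X))$ is $d$-connective. So $H^\bullet_{\rm Lie}(\mathfrak s(X))$ is the colimit of the cohomologies of the diagonal filtration on the cochains of $T(X)$. This colimit is the source of the comparison map in [HK, §§5.1, 6.4]. The two definitions of $\tau_X$ thus agree up to an automorphism of the source.

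## 4. The cohomology of $T(X)$

### 4.1. Existence of admissible strata

Non-constant functions on closed subvarieties are a classical tool in affineness criteria, cf. [GH]. We need the following fact.

**Lemma 4.1.1.** *Let $R$ be an irreducible variety whose anti-affine subvarieties all lie in a closed subset $R'\ne R$. Then $R_f=\{f\neq0\}$ is nonempty and affine for some $f\in\mathcal O(R)$. Consequently, every nonzero coherent ideal of $\mathcal O_R$ has a nonzero global section.*

*Proof.* The last assertion follows from $\Gamma(R,J)_f=\Gamma(R_f,J)$. For the first, put $m=\dim R$. It suffices to find a generically finite morphism $R\to\mathbb A^m$, since it is finite over a principal open set. We use induction on $m$, the case $m=0$ being trivial.

Since $R$ is not anti-affine, it has a non-constant function $t$. Choose a countable algebraically closed field $k_0$ of definition for $(R,R',t)$, with model $R_0$, and take $c\in\mathbb C\setminus k_0$. The fiber $R_c=t^{-1}(c)$ is obtained from the generic fiber of $R_0$ by a field extension. So it is reduced, has pure dimension $m-1$, and has no component in $R'$. By flat base change,
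$$\mathcal O(R_c)=\mathcal O(R_0)\otimes_{k_0[t]}\mathbb C.$$
Hence every function on $R_c$ extends to $R$.

Let $D$ be a component of $R_c$. The lemma holds for $D$ by induction. So the ideal of the scheme-theoretic intersection of $D$ with the union of the other components has a section $h\ne0$. Every element of $h\,\mathcal O(D)$ extends by zero to $R_c$, and hence extends to $R$. These elements generate the function field of $D$.

We can therefore choose $t_2,\dots,t_m\in\mathcal O(R)$ that are algebraically independent on $D$. A general point of $D$ is isolated in its fiber under $(t,t_2,\dots,t_m)$. So this morphism is generically finite. ∎

### 4.2. Main results

**Theorem 4.2.1.** *Let $X$ be any smooth connected variety of positive dimension. Let $Z\subset X$ be a closed subset containing all its anti-affine subvarieties. Then*
$$T(X)\longrightarrow T(\widehat X_Z)\times^h_{\mathfrak s(Z)}\mathfrak s(X)$$
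*is a homology equivalence. In particular, it induces an isomorphism of algebras on $H^\bullet_{\rm Lie}$.*

*Proof.* We first construct closed sets $X=Z_0\supset\dots\supset Z_r=Z$ with admissible differences $S_i=Z_{i-1}\setminus Z_i$. If $Z_{i-1}\ne Z$, choose a component $R$ of $Z_{i-1}$ not contained in $Z$. Lemma 4.1.1 gives a nonempty affine $R_f$. After multiplying $f$ by another function, $R_f$ is smooth and meets neither $Z$ nor the other components. Take $S_i=R_f$. The process stops because $X$ is Noetherian.

The Lie algebra $\Gamma_!(X\setminus Z,K)$ is filtered by the ideals $\Gamma_!(X\setminus Z_i,K)$. By Lemma 2.1.1, the quotients are quasi-isomorphic to the $\Gamma_!(S_i,K)$. By Theorem 3.0.1 and Lemma 0.2, it is acyclic.

Exactness of $\Gamma_!$ gives an exact sequence
$$0\to\Gamma_!(X\setminus Z,K)\to\Gamma(X,W')\to\Gamma(Z,W')\times_{\Gamma(Z,W^+)}\Gamma(X,W^+)\to0.$$
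The fiber product is taken along surjections, so it is the homotopy fiber product in the statement. Lemma 0.2 finishes the proof. ∎

Taking $Z=\emptyset$ and using Proposition 2.3.1, we obtain:

**Theorem 4.2.2.** *If $X$ has no anti-affine subvariety, then $\tau_X$ is an isomorphism of algebras:*
$$H^\bullet_{\rm Lie}\big(R\Gamma(X,T_X)\big)\ \simeq\ H^\bullet_{\rm top}\big(\mathrm{Sect}(\underline Y_X/X_{\rm an}),\mathbb C\big).$$
*In particular, the left side vanishes in negative degrees and is finite-dimensional in each degree.* ∎

### 4.3. Maximality of the class

**Theorem 4.3.1.** *For a variety $R$, the following are equivalent. In (b) and (c), $X'$ runs over the smooth connected varieties of positive dimension with a quasi-finite morphism to $R$.*

*(a) $R$ has no anti-affine subvariety.*

*(b) $\tau_{X'}$ is an isomorphism for all $X'$.*

*(c) The source and target of $\tau_{X'}$ are isomorphic graded vector spaces for all $X'$.*

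*Proof.* The closure of the image of an anti-affine variety under a quasi-finite morphism is anti-affine. So (a) implies (b) by Theorem 4.2.2. Clearly (b) implies (c).

Suppose that (a) fails. Let $D\subset R$ be an anti-affine subvariety of minimal dimension $m$, and $D^\nu$ its normalization. If $D^\nu$ had no anti-affine subvariety, Lemma 4.1.1 would give a section $h\ne0$ of the conductor. Then $\mathcal O(D)=\mathbb C$ would contain the infinite-dimensional space $h\,\mathcal O(D^\nu)$. So $D^\nu$ has an anti-affine subvariety. By minimality of $m$, it is $D^\nu$ itself.

Choose a transcendence basis $t_1,\dots,t_m$ of $\mathbb C(D)$, and adjoin elements $u_i$ with $u_i^2=t_i^5-1$. Let $D'$ be the normalization of $D$ in the resulting field. Characteristic polynomials of functions on $D'$ have coefficients in $\mathcal O(D^\nu)=\mathbb C$, so $\mathcal O(D')=\mathbb C$.

Each pair $(t_i,u_i)$ defines a rational map from $D'$ to a complete curve of genus $2$. Let $X'\subset D'$ be the smooth locus, minus the indeterminacy loci of these maps. Its complement has codimension at least $2$, so $\mathcal O(X')=\mathbb C$.

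The forms $dt_i/u_i$ and $t_i\,dt_i/u_i$ are regular on $X'$. For a vector field $\xi$ on $X'$, both $\xi(t_i)/u_i$ and $t_i\,\xi(t_i)/u_i$ are therefore constant. This forces $\xi(t_i)=0$ for all $i$, so $\xi=0$. Thus $T(X')[1]$ has homology only in degrees $\le0$, and $H^j_{\rm Lie}(T(X'))=0$ for $j>0$.

On the topological side, let $b\le2m$ be maximal with $H^b(X'_{\rm an},\mathbb Q)\ne0$. By obstruction theory, the rational homotopy group of the section space in degree $2m+1-b$ is
$$H^b(X'_{\rm an},\mathbb Q)\otimes\pi_{2m+1}(Y_m)\ne0.$$
The section space is connected and nilpotent, so it has nonzero cohomology in some positive degree. Hence (c) fails. ∎

### 4.4. A threefold with an anti-affine surface

Let $\Sigma$ be the nontrivial $\mathbb G_a$-torsor over an elliptic curve. This is Serre's example [Har1, Ch. VI, §3]. It is Stein, so it contains no complete curve.

The direct image of $\mathcal O_\Sigma$ is the union of Atiyah's bundles $A_r$. They have $h^0=h^1=1$ and fit into non-split extensions $0\to A_r\to A_{r+1}\to\mathcal O\to0$. It follows that $\mathcal O(\Sigma)=\mathbb C$ and $H^1(\Sigma,\mathcal O)=0$.

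Let $\mathcal L$ be the pullback to $\Sigma$ of a line bundle of degree $-2$. The same extensions show that $H^1(\Sigma,\mathcal L)$ is infinite-dimensional.

**Theorem 4.4.1.** *Let $X$ be the total space of $\mathcal L$. Then $\tau_X$ is an isomorphism, although the zero section is anti-affine.*

*Proof.* We place $X$ in families of arbitrarily large dimension whose other members satisfy Theorem 4.2.2.

*Step 1: the deformations.* For $v\in H^1(\Sigma,\mathcal L)$, let $X_v$ be the corresponding $\mathcal L$-torsor. Its fiberwise affine functions form an extension of $\mathcal L^{-1}$ by $\mathcal O_\Sigma$. This extension is globally generated, because $\mathcal L^{-1}$ is and $H^1(\Sigma,\mathcal O)=0$. So $X_v$ has a closed embedding in some $\Sigma\times\mathbb A^N$ over $\Sigma$.

An anti-affine subvariety of $X_v$ lies in a slice $\Sigma\times\{c\}$. Curves in $\Sigma$ are affine, so it is the whole slice, which is then a section of the torsor. Hence $\tau_{X_v}$ is an isomorphism for $v\ne0$.

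*Step 2: a connection.* Fix a subspace $H\subset H^1(\Sigma,\mathcal L)$ of dimension $h\ge2$, and put $\Lambda=\mathcal O(H)=\mathbb C[s_1,\dots,s_h]$. A cover of the elliptic curve by two affine open sets gives an affine cover $X=X^0\cup X^1$. Represent the basis of $H$ by vertical translation fields $v_1,\dots,v_h$ on $X^{01}=X^0\cap X^1$. They commute. Gluing by the flow of $\mathbf v=\sum s_iv_i$ gives the family $(X_v)_{v\in H}$. Its derived relative vector fields are modeled by
$$\mathfrak t=\big\{\gamma\in T(X^{01})\otimes\Lambda[t,dt]\ :\ \gamma(0)\in T(X^0)\otimes\Lambda,\ \ \gamma(1)\in e^{\mathrm{ad}\,\mathbf v}\big(T(X^1)\otimes\Lambda\big)\big\}.$$

Let $\mathcal C$ be the ordinary Chevalley–Eilenberg chain complex of $\mathfrak t$ over $\Lambda$. It is connective, since $\mathfrak t$ lies in degrees $0$ and $-1$. The derivations $D_i=\partial/\partial s_i-t\,\mathrm{ad}\,v_i$ preserve $\mathfrak t$, and $[d,D_i]=-\mathrm{ad}(dt\,v_i)$. By Cartan's formula, adding to $D_i$ the multiplication by $\pm\,dt\,v_i$ gives a chain endomorphism $\nabla_i$ of $\mathcal C$. The $\nabla_i$ commute and $[\nabla_i,s_j]=\delta_{ij}$. Thus each $H_j(\mathcal C)$ is a $\mathcal D$-module on $H$.

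*Step 3: the topological side.* Perform the construction (2.3.2) with forms and jets relative to $H$, and take actual limits and sums. The terms are sums of products of projective $\Lambda$-modules. So they are flat and commute with restriction to closed points. We obtain a morphism $\mathfrak t\to\mathfrak s$ in the homotopy category of dg-Lie algebras over $\Lambda$. It induces a map of chain complexes $\theta:\mathcal C\to\mathcal C^+$, whose derived fiber at $v$ is dual to $\tau_{X_v}$.

The relative de Rham cohomology of the family is $\Lambda\otimes H^\bullet(\Sigma_{\rm an})$. By Lemma 1.2.1, the complexes $\mathfrak s$ and $\mathcal C^+$ are therefore connective, with finitely generated homology in each degree.

The projection $X_v\to\Sigma$ is a homotopy equivalence, and $T_{X_v}$ is topologically the pullback of $T_\Sigma\oplus\mathcal L$. So the Betti numbers of the derived fibers of $\mathcal C^+$ do not depend on $v$. By induction on $j$, each $H_j(\mathcal C^+)$ is locally free.

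*Step 4: conclusion.* A non-exact complex of $\Lambda$-modules with countable-dimensional homology has a non-exact derived fiber at some closed point. Indeed, some $s_1-c_1$ fails to be bijective on its homology, since $\mathbb C(s_1)$ has uncountable dimension. Pass to the cone and continue with $s_2,\dots,s_h$. Applying this to the localizations of the cone of $\theta$ at the $s_i$, and using Step 1, we see that $\theta$ is a quasi-isomorphism over $H\setminus\{0\}$.

So the kernel of $H_j(\theta)$ consists exactly of the elements supported at $0$, and it is a $\mathcal D$-submodule. The image is $\mathcal O$-coherent and carries a connection, so it is locally free. It agrees with $H_j(\mathcal C^+)$ outside codimension $h\ge2$, hence everywhere.

The homotopy fiber of $\theta$ is therefore connective, and its homology modules are $\mathcal D$-modules supported at $0$. By Kashiwara's lemma they are sums of delta modules, so their $\mathrm{Tor}^\Lambda_i(-,\mathbb C)$ vanish for $i\ne h$. Hence the homotopy fiber of $\theta\otimes^L_\Lambda\mathbb C$ is $h$-connective. This last map is dual to $\tau_X$, and $h$ is arbitrary. ∎

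### 4.5. Examples

**A. Fibrations.** If a variety $R$ and all fibers of a morphism $X\to R$ have no anti-affine subvariety, then neither has $X$. Indeed, an anti-affine subvariety would map to a point. A smooth connected surface satisfies the hypothesis of Theorem 4.2.2 exactly when it has a non-constant function and no complete curve.

**B. A punctured blow-up.** Let $X$ be the blow-up of $\mathbb A^2$ at $0$, with $r\ge1$ points of the exceptional curve removed. The fibers of $X\to\mathbb A^2$ are affine, so Theorem 4.2.2 applies. The surface is not quasi-affine, since $\mathcal O(X)=\mathbb C[x,y]$. Its global vector fields are the polynomial fields vanishing at $0$, and all are tangent to the exceptional curve.

We have $H^3(X_{\rm an})=\mathbb C^r$, $H^4(X_{\rm an})=0$ and $H^5(Y_2)=\mathbb C^2$. Therefore
$$H^1_{\rm Lie}(T(X))=0,\qquad H^2_{\rm Lie}(T(X))=\mathbb C^{2r}.$$
In particular, the character $\xi\mapsto(\mathrm{div}\,\xi)(0)$ of $H^0(X,T_X)$ does not extend to $T(X)$.

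**C. Blow-ups and small resolutions.** Let $X$ be the blow-up of a smooth affine $n$-fold at $l$ points, with $n\ge 2$, or a small resolution of an affine threefold whose singularities are $l$ nodes. Let $Z$ be the exceptional locus. Each component has the formal neighborhood of the zero section of $\mathcal O(-1)^{\oplus c}$ over $\mathbb P^r$, where $(r,c)=(n-1,1)$ or $(1,2)$.

On this neighborhood $T_X$ has no higher cohomology. The fiberwise Euler field grades its sections non-negatively, with $\mathfrak{sl}_{r+1}\times\mathfrak{gl}_c$ in weight $0$. So their continuous cohomology is that of this reductive Lie algebra. Since $H_0(\mathfrak s(Z))=0$, Theorem 4.2.1 gives a Hochschild–Serre spectral sequence with untwisted coefficients:
$$H^\bullet(\mathfrak{sl}_{r+1}\times\mathfrak{gl}_c)^{\otimes l}\otimes H^\bullet_{\rm top}(\Phi,\mathbb C)\ \Longrightarrow\ H^\bullet_{\rm Lie}(T(X)).$$
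Here $\Phi$ is the space of sections of $\underline Y_X$ with prescribed restriction to $Z_{\rm an}$. In particular, $H^\bullet_{\rm Lie}(T(X))$ is finite-dimensional in each degree.
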